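\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm}

\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\HS}{{\rm HS}}
\newcommand{\GGE}{{\rm GGE}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\J}{{\cal J}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{center}{\Large \textbf{
Exact dynamics of the anisotropic Kitaev model\\[0.2em]
via Heisenberg equations\\[0.2em]
and its relaxation on the Bethe lattice
}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Gamayun and Lychkovskiy solved the Heisenberg equations for certain lattice sums of string operators in the isotropic Kitaev model on the Bethe lattice. We solve these equations for every individual string, for arbitrary couplings and on any lattice that supports the model, the honeycomb lattice included. On the Bethe lattice we then study uniform and staggered product states of arbitrary polarization. We obtain the bond energies in closed form and prove that every local observable converges to its value in an explicit generalized Gibbs ensemble. For states fully polarized along a spin axis, the magnetization is expressed through a Fredholm determinant and decays exponentially. We give a lower bound on the decay rate and prove that it is the exact rate at sufficiently strong anisotropy.
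}

\vspace{10pt}
\noindent\rule{\textwidth}{1pt}
\tableofcontents
\noindent\rule{\textwidth}{1pt}

\section{Introduction}

Knowing the spectrum of a many-body Hamiltonian is only a first step towards knowing how a given state evolves. The Kitaev spin-$1/2$ model \cite{Kitaev} is a case in point. It can be defined on any lattice (a simple graph) in which every vertex carries exactly one link of each of three types, $\alpha=x,y,z$:
\be\label{H}
H=\sum_{\alpha}J_\alpha\sum_{\alpha\text{-links } e}K_e,\qquad
K_e=\sigma^\alpha_j\sigma^\alpha_k\quad\text{for an $\alpha$-link } e=\{j,k\}.
\ee
The model is quadratic in fermions within each sector of conserved fluxes, and dynamics within one sector can be treated analytically \cite{Sengupta}. A product state, however, populates exponentially many sectors. The resulting averages are evaluated by numerical sampling, both on the honeycomb lattice \cite{Rademaker} and in recent work on decorated and fractal lattices \cite{Feng}.

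Gamayun and Lychkovskiy \cite{GL} found an analytical alternative, based on closed hierarchies of Heisenberg equations \cite{Lychkovskiy} and on the string operators of ref.~\cite{Briffa}. For $J_x=J_y=J_z$ on the Bethe lattice they solved the equations for certain lattice sums of strings, and obtained the bond energy after a quench from a product state. They left three problems open: unequal couplings, lattices with loops, and the relation of the late-time state to the generalized Gibbs ensemble (GGE). We are not aware of later solutions of these problems. The studies of the anisotropic model on the Bethe lattice known to us concern its ground state \cite{Kimchi,Vidal}.

Here we address all three. We label strings by walks that never step back but may intersect themselves. The Heisenberg equations then take the same form on every lattice and can be solved for arbitrary couplings. Loops affect only the initial expectation values. On the Bethe lattice we sum over these values exactly and prove relaxation to a GGE for all local observables. General relaxation results for free fermions \cite{Gluza,Murthy} do not give this statement: they concern Euclidean lattices and observables that are local in the fermions, which a single spin is not.

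Strings are defined in Section~\ref{sec:strings}. Their equations of motion are derived in Section~\ref{sec:deriving} and solved in Section~\ref{sec:solving}. Sections~\ref{sec:bond}, \ref{sec:GGE} and~\ref{sec:mag} treat the bond operator, the GGE and the magnetization. The spectral estimates used in the last two are proved in the Appendix. On an infinite lattice, $O(t)=e^{iHt}Oe^{-iHt}$ means the usual norm limit over finite clusters.

\section{Strings on a tricoordinate lattice}\label{sec:strings}

\subsection{Words}

\begin{itemize}
\item A {\it word} $w=\alpha_1\dots\alpha_n$ is a sequence of letters $x,y,z$ with no two neighbours equal. Its length is $|w|=n$, and $\emptyset$ is the empty word.
\item Words are multiplied by concatenation, followed by deletion of pairs of equal neighbours. For example, $xyz\cdot zyz=xz$. The inverse $w^{-1}$ is $w$ read backwards.
\item We fix an origin on the lattice. A word $a$ describes the walk from the origin whose successive links have the types listed in $a$. On the Bethe lattice this identifies words with vertices, and words of even and odd length form the sublattices $A$ and $B$.
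\item A matrix indexed by words is {\it homogeneous} if $X_{ab}=X(a^{-1}b)$. Such a matrix equals $\sum_wX(w)\,\hat w$, where $\hat w_{ab}=\delta_{aw,b}$ and $\hat u\hat w=\widehat{uw}$.
\end{itemize}
The central role will be played by the hopping matrix of the Bethe lattice,
\be\label{h}
h=J_x\hat x+J_y\hat y+J_z\hat z.
\ee

\subsection{Strings}

Take two words $a$ and $b$. Start at the end of the walk $a$ and follow the word $a^{-1}b$ along links $e_1,\dots,e_n$. The corresponding {\it string} is the ordered product
\be
S_{ab}=K_{e_1}K_{e_2}\cdots K_{e_n},\qquad S_{aa}=1.
\ee
On a lattice with loops a link may occur several times in this product, and different pairs $(a,b)$ may give the same operator. We keep this redundancy, which amounts to the standard lift to the covering tree. Since $K_e^2=1$,
\be\label{composition}
S_{ab}S_{bc}=S_{ac},\qquad S_{ab}^\dagger=S_{ba}.
\ee

\section{Deriving Heisenberg equations}\label{sec:deriving}

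Two link operators anticommute if the links share exactly one vertex, and commute otherwise. Let $n_e(a)=1$ if the walk $a$ ends at a vertex of the link $e$, and $n_e(a)=0$ otherwise. When $K_e$ is moved through a string, each inner vertex of the walk contributes its sign twice. Hence
\be\label{sign}
K_eS_{ab}=(-1)^{n_e(a)+n_e(b)}S_{ab}K_e .
\ee
For all four values of the pair $(n_e(a),n_e(b))$ this gives
\be
[K_e,S_{ab}]=2n_e(a)\,K_eS_{ab}-2n_e(b)\,S_{ab}K_e .
\ee
We sum over $e$ and use eq.~\eqref{composition} to obtain
\be\label{Lax}
\partial_tS_{ab}(t)=2i\sum_\alpha J_\alpha\big(S_{a\alpha,\,b}(t)-S_{a,\,b\alpha}(t)\big),
\qquad\text{that is,}\qquad \partial_tS=2i\,[h,S].
\ee
Neither self-avoidance nor the absence of loops has been used.

\section{Solution of Heisenberg equations}\label{sec:solving}

For arbitrary real couplings, on any lattice supporting the Hamiltonian \eqref{H},
\be\label{solution}
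S_{ab}(t)=\sum_{u,v}U_t(u)\,U_t^*(v)\,S_{au,\,bv},
\ee
where the propagator for a word $w=\alpha_1\dots\alpha_n$ is
\be\label{U}
U_t(w)=\oint\frac{d\zeta}{2\pi i}\,e^{2i\zeta t}\,g\,\xi_w,\qquad \xi_w=\xi_{\alpha_1}\cdots\xi_{\alpha_n}.
\ee
The functions $g(\zeta)$ and $\xi_\alpha(\zeta)$ are given parametrically by
\be\label{param}
\zeta=\sum_\alpha\sqrt{s^2+J_\alpha^2}-s,\qquad g=\frac1{2s},\qquad
\xi_\alpha=\frac{J_\alpha}{s+\sqrt{s^2+J_\alpha^2}} .
\ee
Here $s$ runs counterclockwise over a large circle, on which the square roots are close to $s$. Eqs.~\eqref{solution}--\eqref{param} are our first main result.

To prove them, note that the right hand side of eq.~\eqref{Lax} is a bounded linear map on norm-bounded families of operators. The solution is therefore unique and equals $U_tSU_t^\dagger$ with $U_t=e^{2iht}$. The series \eqref{solution} converges in norm, because $\sum_w|U_t(w)|\le \exp(2|t|\sum_\alpha|J_\alpha|)$.

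It remains to find the resolvent $G=(\zeta-h)^{-1}$. Its product form is classical \cite{Aomoto,FTS}. We recall the argument in a version that also applies when $\zeta$ and $J_\alpha$ are matrices. The equation $G(w)\zeta-\sum_\beta G(w\beta)J_\beta=\delta_{w,\emptyset}$ is satisfied by $G(w)=g\,\xi_w$ provided that
\be\label{self}
g^{-1}=\zeta-\sum_\beta\xi_\beta J_\beta,\qquad \xi_\alpha\, g^{-1}=(1-\xi_\alpha^2)J_\alpha .
\ee
The first condition comes from $w=\emptyset$, and the second from words ending in $\alpha$. At large $\zeta$ the solution with small $\xi_\alpha$ is summable over $w$, so it is the resolvent. In the scalar case this solution is eq.~\eqref{param}.

The strings also determine the motion of a single spin. For the spin at the end of the walk $a$,
\be
\partial_t\sigma^z(t)=-2i\,\sigma^z(t)\big(J_xS_{a,ax}(t)+J_yS_{a,ay}(t)\big),
\ee
so $\sigma^z(t)$ is $\sigma^z$ times an ordered exponential of the operators \eqref{solution}.

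\section{Dynamics of the bond operator for a product initial state}\label{sec:bond}

From now on all three couplings are nonzero. As in ref.~\cite{GL}, the initial state is
\be\label{rho0}
\rho_0=\prod_{j\in A}\frac{1+{\bf p}\,\bm\sigma_j}{2}\prod_{j\in B}\frac{1+\eta\,{\bf p}\,\bm\sigma_j}{2},
\qquad {\bf p}^2\le1,\quad \eta=\pm1 .
\ee
We write $\langle O\rangle_t=\tr\rho_0O(t)$ and denote the operator $K_e$ of an $\alpha$-link by $K^\alpha$. The lattice is the Bethe lattice, except in Section~\ref{sec:honey}.

\subsection{Closed formula on the Bethe lattice}

Let a prime indicate a function of $\zeta'$ instead of $\zeta$. The result is
\be\label{bond}
\langle K^\alpha\rangle_t=\eta\oint\frac{d\zeta}{2\pi i}\oint\frac{d\zeta'}{2\pi i}\,e^{2i(\zeta-\zeta')t}
\bigg[\frac{\nu_\alpha N_\alpha}{J_\alpha^2}+gD\theta_\alpha\Big(g'\Phi'+\sum_\beta\frac{\nu_\beta N_\beta}{J_\beta}\Big)\bigg],
\ee
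with both contours large. The functions that do not depend on the state are
\be\label{nu}
q_\alpha=\xi_\alpha\xi'_\alpha,\qquad \nu_\alpha=\frac{q_\alpha}{1+q_\alpha},\qquad
\theta_\alpha=\frac{\xi_\alpha+\xi'_\alpha}{1+q_\alpha},\qquad D=\frac1{1-\nu_x-\nu_y-\nu_z}.
\ee
The state enters through
\be
\Phi=\sum_\alpha p_\alpha\xi_\alpha\phi_\alpha,\qquad
N_\alpha=\phi_\alpha\phi'_\alpha+\eta\,\psi_\alpha\psi'_\alpha+i\,\frac{1+\eta}2\,(\phi_\alpha\psi'_\alpha-\psi_\alpha\phi'_\alpha),
\ee
where
\begin{gather}
\phi_x=\frac{p_x(1-\eta\,{\bf p}^2\xi_y\xi_z)}{\cal D},\qquad
\psi_x=\frac{p_yp_z(\xi_y-\xi_z)}{\cal D},\label{phipsi}\\
{\cal D}=1-\eta\,(p_x^2\xi_y\xi_z+p_y^2\xi_z\xi_x+p_z^2\xi_x\xi_y),\nonumber
\end{gather}
and the other components follow by cyclic permutation.

We record two checks. First, for $J_x=J_y=J_z=\pm1$ one has $\phi_\alpha=p_\alpha$ and $\psi_\alpha=0$. Expanding $\nu_\alpha$ in powers of $q_\alpha$ gives a series of Bessel functions,
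\be
\Big\langle K^z-\frac{K^x+K^y}2\Big\rangle_t=\eta\Big(p_z^2-\frac{p_x^2+p_y^2}2\Big)
\sum_{n\ge1}\frac{(-1)^{n-1}n^2}{2^n}\,\frac{{\rm J}_n^2(4\sqrt2\,t)}{4t^2}.
\ee
Term-by-term integration of the solution of ref.~\cite{GL} yields the same series.

Second, for $\eta=1$ eq.~\eqref{bond} gives $\langle K^z\rangle_t=p_z^2+4(J_x-J_y)p_xp_yp_z\,t+O(t^2)$, in agreement with a direct commutation. The linear term comes from strings of length two. At the isotropic point the contributions of all strings longer than one link cancel, whereas in general all of them have to be summed.

\subsection{Summing over strings}

Define the matrix $\gamma_{ab}=\langle S_{ab}\rangle_0-\delta_{ab}$. By eq.~\eqref{solution}, it evolves into $\gamma(t)=U_t\gamma U_t^\dagger$.

An inner vertex of a string carries $\sigma^\alpha\sigma^\beta$ with $\alpha\neq\beta$. Its expectation value on the sublattice $A$ is $M_{\alpha\beta}=i\sum_\delta\varepsilon_{\alpha\beta\delta}p_\delta$. Let $\gamma_0(w)$ be the average of $\gamma_{a,aw}$ over the two sublattices to which $a$ can belong. Counting the $B$-vertices of the string, we find
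\be\label{gamma0}
\gamma_0(\alpha_1\dots\alpha_n)=\eta\,\kappa^{n-1}\,p_{\alpha_1}M_{\alpha_1\alpha_2}\cdots M_{\alpha_{n-1}\alpha_n}p_{\alpha_n}.
\ee
Here $\kappa=1$ for $\eta=1$, and an average over $\kappa=\pm i$ is implied for $\eta=-1$.

Now average eq.~\eqref{solution} over the two representations $K^\alpha=S_{\emptyset\alpha}=S_{\alpha\emptyset}$ and use $U_t(u^{-1})=U_t(u)$. This gives
\be\label{bondsum}
\langle K^\alpha\rangle_t=\sum_w\gamma_0(w)\,(U_t\hat\alpha U_t^\dagger)(w).
\ee
We thus need $G\hat\alpha G'$. It is the upper right block of the resolvent after the substitution
\be
\zeta\to\begin{pmatrix}\zeta&0\\0&\zeta'\end{pmatrix},\qquad
J_\beta\to\begin{pmatrix}J_\beta&\delta_{\alpha\beta}\\0&J_\beta\end{pmatrix}.
\ee
Let $d$ and $r_\beta$ be the upper right entries of the triangular matrices $g^{-1}$ and $\xi_\beta$. The corresponding entries of eq.~\eqref{self} read
\be
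d=-\xi_\alpha-\sum_\beta J_\beta r_\beta,\qquad
\xi_\beta d+\frac{r_\beta}{g'}=(1-\xi_\beta^2)\delta_{\alpha\beta}-J_\beta(\xi_\beta+\xi'_\beta)r_\beta .
\ee
With the help of the scalar relations \eqref{self}, this linear system is solved by
\be\label{r}
d=-D\theta_\alpha,\qquad r_\beta=\frac{\nu_\beta}{J_\beta}\Big(D\theta_\alpha+\frac{\delta_{\alpha\beta}}{J_\alpha g}\Big).
\ee
Multiplying the triangular matrices, we obtain
\be\label{GaG}
(G\hat\alpha G')(w)=gg'D\theta_\alpha\,\xi'_w+g\sum_{k=1}^n\xi_{\alpha_1}\cdots\xi_{\alpha_{k-1}}\,r_{\alpha_k}\,\xi'_{\alpha_{k+1}}\cdots\xi'_{\alpha_n}.
\ee

Since $M_{\alpha\alpha}=0$, the sum over words with the weight \eqref{gamma0} can be extended to all sequences of letters. It becomes a geometric series of $3\times3$ matrices. With $\Xi={\rm diag}(\xi_x,\xi_y,\xi_z)$ and $\kappa^2=\eta$, substitution of eq.~\eqref{phipsi} shows that
\be
(1\mp\kappa M\Xi)^{-1}{\bf p}=\bm\phi\pm i\kappa\bm\psi,\qquad \sum_\alpha p_\alpha\xi_\alpha\psi_\alpha=0 .
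\ee
Consequently
\be\label{Phi}
\sum_w\gamma_0(w)\,\xi_w=\eta\,\Phi .
\ee
In the second term of eq.~\eqref{GaG}, the letters to the right of $r_\beta$ sum to $\phi'_\beta+i\kappa\psi'_\beta$. Those to its left sum to $\phi_\beta-i\kappa\psi_\beta$, because $M^T=-M$. The product of the two, averaged over $\kappa$, is $N_\beta$. Hence
\be
\sum_w\gamma_0(w)\,(G\hat\alpha G')(w)=\eta\Big(gg'D\theta_\alpha\Phi'+g\sum_\beta r_\beta N_\beta\Big),
\ee
and eq.~\eqref{bond} follows from eqs.~\eqref{bondsum} and \eqref{r}.

\subsection{Honeycomb lattice}\label{sec:honey}

Ref.~\cite{GL} observed that the Bethe-lattice curve closely follows the honeycomb data of ref.~\cite{Rademaker} at short times. The solution \eqref{solution} quantifies this. For ${\bf p}=(0,0,p)$,
\be\label{t10}
\langle K^z\rangle_t^{\rm honeycomb}-\langle K^z\rangle_t^{\rm Bethe}=\frac{16}{175}\,\eta\,p^2J_x^4J_y^4J_z^2\,t^{10}+O(t^{12}).
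\ee

Indeed, consider the links that a string traverses an odd number of times. The expectation value vanishes unless, at each vertex, the $x$- and $y$-links are both in this set or both outside it. The $xy$-chains are infinite, so the set can contain only $z$-links. Since a walk has two ends, the set is empty or consists of one $z$-link. Therefore $\langle S_{a,aw}\rangle_0=\chi(w)+\eta p^2\chi(wz)$, where $\chi(w)\in\{0,\pm1\}$ is the normalized trace of $S_{a,aw}$. The first term contributes the normalized trace of $K^z(t)$, which is zero. We are left with the convergent series
\be\label{honey}
\langle K^z\rangle_t^{\rm honeycomb}=\eta\,p^2\sum_w\chi(w)\,(U_t\hat zU_t^\dagger\hat z)(w).
\ee

The term $w=\emptyset$ is the Bethe-lattice result. Any other word with $\chi(w)\ne0$ describes a closed walk that contains a loop and uses every link an even number of times. The shortest such walks circle a hexagon twice, and have $|w|=12$ and $\chi=1$. They first appear at order $t^{10}$, in the terms $h^k\hat zh^{10-k}\hat z$, with $w=(xyz)^4$ or $(yxz)^4$ and $k=2,5,8$. Their total weight is
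\be
2\,\frac{(2it)^{10}}{10!}\bigg[\binom{10}2-\binom{10}5+\binom{10}8\bigg]J_x^4J_y^4J_z^2=\frac{16}{175}J_x^4J_y^4J_z^2\,t^{10}.
\ee
Odd orders vanish because closed walks have even length.

\section{Relaxation to the generalized Gibbs ensemble}\label{sec:GGE}

\subsection{The stationary state}

Let $\B$ be the algebra generated by the link operators. On a tree, products over distinct sets of links are linearly independent. Hence $\B$ is isomorphic to the even algebra of Majorana operators $c_a$, with $\{c_a,c_b\}=2\delta_{ab}$, through
\be\label{Majorana}
S_{ab}\;\longleftrightarrow\;\omega_a^*\omega_b\,c_ac_b,\qquad \omega_a=1\text{ on }A,\quad\omega_a=i\text{ on }B .
\ee
This is Kitaev's mapping \cite{Kitaev} with no gauge field. It implies $\|\gamma\|\le1$. Eq.~\eqref{solution} becomes the real orthogonal transformation $c_a(t)=\sum_b\omega_a(U_t)_{ab}\,\omega_b^*\,c_b$.

Taking boundary values at $\zeta=E+i0$, define
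\be\label{f}
\varrho_w(E)=-\frac1\pi\im(g\,\xi_w),\qquad\varrho=\varrho_\emptyset,\qquad
f(E)=\eta\,\frac{\im(g\,\Phi)}{\im g}\quad\text{where }\varrho>0 .
\ee
Our second main result is the following. {\it For any nonzero couplings, any state \eqref{rho0} and any operator $O$ acting on finitely many spins,}
\be\label{relax}
\lim_{t\to\infty}\langle O\rangle_t=\langle O\rangle_\GGE,
\ee
{\it where the limit is specified by three rules:}
\begin{itemize}
\item[(i)] $\langle S_{ab}\rangle_\GGE=\delta_{ab}+f(h)_{ab}$;
\item[(ii)] {\it products of strings obey Wick's theorem for the operators $c_a$;}
\item[(iii)] {\it any product of Pauli matrices outside $\B$ has zero expectation value.}
\end{itemize}
In case (iii) we also prove that $\langle O\rangle_t=O(t^{-1/2})$.

This state is the GGE of the charges $I_n=\frac12\sum_{ab}(h^n)_{ab}S_{ab}$ with odd $n$. They are conserved by eq.~\eqref{Lax}, and $I_1=H$. Rules (i)--(iii) give the infinite-volume meaning of the density matrix proportional to $\exp\big(\frac12\sum_{ab}[{\rm artanh}f(h)]_{ab}S_{ab}\big)$. By eq.~\eqref{Phi}, the moments $\int E^nf\varrho\,dE$ equal $(h^n\gamma_0)(\emptyset)$, the initial values of $I_n$ per pair of sites.

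In particular,
\be
\langle K^\alpha\rangle_\infty=-\frac\eta\pi\int_{\varrho>0} dE\;\frac{\im(g\,\xi_\alpha)\,\im(g\,\Phi)}{\im g}.
\ee
For equal couplings $J$ one finds $f=\eta\,{\bf p}^2E/(3J)$. The limit $\eta\,{\bf p}^2/3$ found in ref.~\cite{GL} is thus the GGE value.

\subsection{Strings}

Call a bounded matrix {\it periodic} if $X=X_0+\Sigma X_1$, where $X_0,X_1$ are homogeneous and $\Sigma_{ab}=(-1)^{|a|}\delta_{ab}$. The matrix $\gamma$ is periodic. Define $f_X$ by
\be\label{fX}
\int\frac{f_X(E)\varrho(E)}{\zeta-E}\,dE=(GX_0)(\emptyset).
\ee
Three facts are proved in the Appendix.

\begin{itemize}
\item[(A)] The spectral measure of $h$ has the matrix density $\hat\varrho(E)=\sum_w\varrho_w(E)\hat w$, with $|\varrho_w|\le\varrho\le{\rm const}$. Moreover, $\max_{|w|=n}\|\varrho_w\|_{L^2}\to0$ as $n\to\infty$.

\item[(B)] For periodic $X$, $(U_tXU_t^\dagger)_{ab}\to f_X(h)_{ab}$ as $t\to\infty$.

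\item[(C)] Let $P$ project onto a set of vertices joined to its complement by finitely many links. Put
\be\label{Y}
\J=-i[h,P],\qquad Y_t=U_t^\dagger PU_t-P=\int_0^{2t}e^{-ih\tau}\J e^{ih\tau}d\tau .
\ee
Then, for periodic $X_1,\dots,X_n$ with $n\ge2$,
\be\label{trace}
\lim_{t\to\infty}\frac1t\,\tr(X_1Y_t\cdots X_nY_t)=\int\frac{dE}\pi\,f_{X_1}\cdots f_{X_n}\,\tr(2\pi\J\hat\varrho)^n .
\ee
\end{itemize}

By eq.~\eqref{Phi}, $(G\gamma_0)(\emptyset)=\eta g\Phi$, so $f_\gamma=f$. Rule (i) is fact (B) for $X=\gamma$.

\subsection{Products of strings}

The {\it cone} $C_u$ is the set of words that begin with $u\neq\emptyset$. Consider a string that enters $C_u$ and ends at $b\in C_u$. Let $\ell_u(b)$ be the initial expectation value of the Pauli matrices of this string that lie inside $C_u$. Signs will be absorbed into $\ell_u(b)$, since only its modulus matters.

The sum of $|\ell_u(b)|^2$ over $|b|=|u|+n$ is a component of $W^n{\bf v}$, where $W_{\alpha\beta}=|M_{\alpha\beta}|^2$ and $v_\alpha=p_\alpha^2$. With ${\bf 1}=(1,1,1)^T$ we have ${\bf v}\le{\bf 1}-W{\bf 1}$ componentwise, and so $\sum_nW^n{\bf v}\le{\bf 1}$. Thus $W^n{\bf v}\to0$, and in finite dimension such convergence is geometric:
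\be\label{geometric}
\sum_{|b|=|u|+n}|\ell_u(b)|^2\le C\mu^n,\qquad\sum_{|w|=n}|\gamma_{a,aw}|^2\le C\mu^n,\qquad\mu<1 .
\ee

We prove rule (ii) by adapting the fermionic central limit argument \cite{Hudson,Gluza} to cones. For $b\neq\emptyset$, the operator $\tilde c_b=ic_\emptyset c_b$ is a Hermitian product of Pauli matrices along the path from the origin to $b$, and $c_bc_{b'}=\tilde c_b\tilde c_{b'}$. Fix a large $L$. By (A), $U_t(w)\to0$ for each $w$. In a product $c_{a_1}(t)\cdots c_{a_{2n}}(t)$ we may therefore replace
\be\label{cones}
c_a(t)\;\to\;\sum_{|u|=L}\;\sum_{b\in C_u}\omega_a(U_t)_{ab}\,\omega_b^*\,\tilde c_b=\sum_{|u|=L}T_u\,V_a^u(t),
\ee
with an error that vanishes in norm as $t\to\infty$. Here $T_u$ is the common part of the strings outside $C_u$, and $V_a^u$ acts inside $C_u$. The operators $T_u$ anticommute with one another and square to one. The operators $V^u_a$ have three properties.

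\begin{enumerate}
\item Since the $\tilde c_b$ anticommute, $\|V_a^u\|^2=\sum_{b\in C_u}|(U_t)_{ab}|^2$. Hence $\sum_u\|V_a^u\|^2\le1$.
\item $\langle V_a^u(t)\rangle_0\to0$, because $\ell_u$ is square summable and $U_t\to0$ weakly.
\item $\|V_a^u(t)\|\le\varepsilon_L$ for all $t$ and $u$, with $\varepsilon_L\to0$ as $L\to\infty$.
\end{enumerate}
To see the last one, note that probability enters $C_u$ only through the link between $u$ and its parent $u'$. Integrating the current over time and using Plancherel's identity gives
$\|V_a^u\|^2\le4\pi\max_\alpha|J_\alpha|\,\|\varrho_{a^{-1}u}\|_{L^2}\|\varrho_{a^{-1}u'}\|_{L^2}$, and (A) applies.

Now expand the product of the sums \eqref{cones}. Different cones are independent in a product state. Terms in which some cone occurs exactly once vanish as $t\to\infty$, by property~2. Among the rest, terms in which some cone occurs three or more times add up to $O(\varepsilon_L)$, by properties 1 and~3.

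In each remaining term the factors are paired within distinct cones. Its expectation value is the sign of the pairing times the product of the pair averages. Dropping the requirement that these cones be distinct costs another $O(\varepsilon_L)$. The case $n=1$ identifies $\sum_u\langle V_a^uV_{a'}^u\rangle_0$ with $\langle c_ac_{a'}\rangle_t+o(1)$. Letting $t\to\infty$ and then $L\to\infty$ proves (ii).

\subsection{Operators outside the algebra of strings}

The case ${\bf p}=0$ is trivial, so let ${\bf p}\neq0$. We will find an observable that anticommutes with $O$ and whose mean is much larger than its fluctuations.

\paragraph{Colouring.}
Let $O\notin\B$ be a Hermitian product of Pauli matrices. Colour the vertices in two colours, changing colour across exactly those links whose $K_e$ anticommutes with $O$. Let $P$ project onto one colour. Then $O$ anticommutes with $S_{ab}$ precisely when $a$ and $b$ have different colours.

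Both colours are infinite. Otherwise, multiply $O$ by strings that join the vertices of the finite colour in pairs. The result $O'$ anticommutes either with no link, or with just the three links at one vertex $j$. In the former case pick any $j$. If $O'$ acted on a vertex other than $j$, it would anticommute with an outward link at the farthest such vertex. So $O'$ acts only on $j$. But a single Pauli matrix anticommutes with exactly two links. Hence $O'\propto1$ and $O\in\B$, a contradiction.

All sufficiently distant cones have a single colour. It follows that each colour contains a cone.

\paragraph{Fluctuations.}
For a real antisymmetric matrix $\beta$ with summable entries, let $Q=i\sum_{ab}\beta_{ab}c_ac_b$. We claim that
\be\label{variance}
\langle Q^2\rangle_0-\langle Q\rangle_0^2\le C\,\|\beta\|_\HS^2,
\ee
where $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm and $C$ depends only on $\bf p$. By continuity we may assume that $\beta$ has finite support.

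We use a martingale decomposition of the Efron--Stein type \cite{Efron}. Order the vertices by distance from the origin, and let ${\sf E}_k$ be the partial average over the spin $k$ in the state $\rho_0$. These maps do not increase the operator norm. They are commuting orthogonal projections for the scalar product $\langle X^\dagger X'\rangle_0$. Hence the variance equals $\sum_j\langle Q_j^2\rangle_0$, where $Q_j=(1-{\sf E}_j)\prod_{k>j}{\sf E}_k\,Q$.

Only strings containing $j$ contribute to $Q_j$. Those that end at $j$ anticommute with one another, so their sum has norm $2(\sum_b\beta_{jb}^2)^{1/2}$. The others split into at most three groups, one for each child $k$ of $j$. Each group has the form
$2i\sum_{a\in C_k}\sum_b\beta_{ab}(c_ac_j)(c_jc_b)$, with $b$ running over a set disjoint from $C_k\cup\{j\}$.

Averaging over $C_k$ replaces $ic_ac_j$ by $\ell_k(a)$ times a Pauli matrix at $j$ that does not depend on $a$. The operators $ic_jc_b$ anticommute, so the averaged group has norm at most $2\|\beta\ell_k\|$. The variance is therefore bounded by a constant times
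\be
\|\beta\|_\HS^2+\sum_k\|\beta\ell_k\|^2\le\|\beta\|_\HS^2\,(1+\|\Lambda\|^2),\qquad\Lambda_{ak}=\ell_k(a).
\ee
The part of $\Lambda$ with $|a|-|k|=n$ has columns with disjoint supports. By eq.~\eqref{geometric}, its norm is $O(\mu^{n/2})$. Thus $\|\Lambda\|<\infty$, which proves eq.~\eqref{variance}. The evolution preserves $\|\beta\|_\HS$, so the same bound holds at all times.

Now choose $\beta_{ab}=\langle ic_ac_b\rangle_t$ for $a,b$ of different colours within a large ball, and $\beta_{ab}=0$ otherwise. Then $\langle Q\rangle_t=\|\beta\|_\HS^2$ and $\{O,Q\}=0$. It follows that
\be
2\,|\langle O\rangle_t|\,\langle Q\rangle_t=\big|\big\langle\{O,\,Q-\langle Q\rangle_t\}\big\rangle_t\big|\le2\sqrt C\,\|\beta\|_\HS .
\ee
Letting the ball grow, we arrive at
\be\label{Obound}
|\langle O\rangle_t|\le\sqrt C\,\big/\,\|[\gamma(t),P]\|_\HS .
\ee

\paragraph{Growth of the denominator.}
We have $\|[\gamma(t),P]\|_\HS=\|[\gamma,P+Y_t]\|_\HS$. The norm $\|[\gamma,P]\|_\HS$ is finite by eq.~\eqref{geometric}, since only $O(|w|)$ pairs $(a,aw)$ have different colours. Put $\Delta=\gamma-f(h)$. By (B), $f_{\Delta^2}=f_{\gamma^2}-f^2\ge0$. Eq.~\eqref{trace} then gives
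\be\label{growth}
\lim_{t\to\infty}\frac1t\,\|[\gamma,Y_t]\|_\HS^2=\frac2\pi\int dE\,f_{\Delta^2}\,\tr(2\pi\J\hat\varrho)^2 .
\ee
We show that this limit is positive by examining the two factors.

First, take $\zeta=E+i\epsilon$ and $\zeta'=\zeta^*$. From $\hat\varrho=\lim_{\epsilon\to0}(\epsilon/\pi)G^\dagger G$ and $G[h,P]G=[G,P]$ we obtain
\be
\tr(\J\hat\varrho)^2=\lim_{\epsilon\to0}\,(\epsilon/\pi)^2\,\|[G,P]\|_\HS^2 .
\ee
Keep only the matrix elements between two cones $C_u$, $C_v$ of different colours, with $u$ and $v$ ending in $\alpha$ and $\alpha'$. Their squared moduli add up to $|G_{uv}|^2\varsigma_\alpha\varsigma_{\alpha'}$. The cone sums obey $\varsigma_\alpha=1+\sum_{\delta\neq\alpha}q_\delta\varsigma_\delta$, whence $\varsigma_\alpha=D/(1+q_\alpha)$. By eq.~\eqref{Did} of the Appendix, $\epsilon D=\im(1/g)$, and the boundary value of $G_{uv}$ is nonzero at all but finitely many energies. So $\tr(\J\hat\varrho)^2>0$ at almost every $E$ with $\varrho(E)>0$.

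Second, $\int f_{\Delta^2}\,\varrho\,dE$ is the sublattice average of $(\Delta^2)_{aa}$, which is positive unless $\gamma=f(h)$. In that case $\gamma_{\emptyset w}$ would be real and would depend only on the number of letters of each type in $w$. The word $xy$ then forces $p_xp_yp_z=0$. The words $xyz$, $yzx$, $zxy$ force $p_x^2p_z^2=p_y^2p_x^2=p_z^2p_y^2$. So $\bf p$ would lie along an axis $\alpha$, and $\gamma=\eta\,{\bf p}^2\hat\alpha$. This matrix does not commute with $h$, a contradiction.

The denominator in eq.~\eqref{Obound} therefore grows as $\sqrt t$. This proves (iii) and completes the proof of eq.~\eqref{relax}.

\section{Dynamics of the magnetization}\label{sec:mag}

Rule (iii) shows that the magnetization relaxes for any initial polarization. More can be said for ${\bf p}=(0,0,1)$, that is, for the ferromagnetic and N\'eel states.

Let $m(t)=\langle\sigma^z_\emptyset\rangle_t$. Let $P$ project onto $\{\emptyset\}\cup C_z$, which is the colouring associated with $\sigma^z_\emptyset$, and define $Y_t$ by eq.~\eqref{Y}. Then
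\be\label{det}
m(t)^4=\det(1+Z_t),\qquad Z_t=Y_t-\hat zY_t\hat z .
\ee
The matrix $Z_t$ is of trace class, and its entries are time integrals of products of two propagators \eqref{U}. For all nonzero couplings,
\be\label{Gamma}
\limsup_{t\to\infty}\frac{\ln|m(t)|}t\le-\Gamma,\qquad
\Gamma=\int\frac{dE}\pi\,\ln\frac{1+|\xi_z|^2}{|1+\xi_z^2|}>0,
\ee
where $\xi_z=\xi_z(E+i0)$. The limit exists and equals $-\Gamma$ if
\be\label{strong}
|J_z|>|J_x|+|J_y|+\sqrt{J_x^2+J_y^2}.
\ee
Eq.~\eqref{Gamma} is a counterpart of the decay rate of the order parameter in the Ising chain \cite{CEF}.

To derive eq.~\eqref{det}, take a finite subtree in which every vertex keeps its $z$-link. As in refs.~\cite{Baskaran,Rademaker}, write $m(t)=\langle e^{iHt}e^{-iH't}\rangle_0$ with $H'=\sigma^z_\emptyset H\sigma^z_\emptyset$. The hopping matrix of $H'$ is $RhR$, where $R=2P-1$ commutes with $\hat z$.

The conditions $K^z=\eta$ on all $z$-links select a unique pure Gaussian state of the fermions \eqref{Majorana}, with $\gamma=\eta\hat z$. Thus $m(t)$ is the overlap of two pure Gaussian states with matrices $\gamma_1=\gamma(t)$ and $\gamma_2=R\gamma(t)R$. The fourth power of the modulus of such an overlap is $|\det\frac12(\gamma_1+\gamma_2)|$ \cite{Bravyi}.

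Put $\tilde R=\gamma(t)R\gamma(t)$. Since $R^2=\gamma(t)^2=1$,
\be
m^8=\det\Big(\frac{R+\tilde R}2\Big)^2=\det\bigg[1-\Big(\frac{R-\tilde R}2\Big)^2\bigg],\qquad
\frac{R-\tilde R}2=U_tZ_tU_t^\dagger .
\ee
The spectrum of $Z_t$ lies in $[-1,1]$. It is symmetric, because $Z_t$ anticommutes with $\hat z$. This gives eq.~\eqref{det}. As the subtree grows, the integral \eqref{Y} converges in trace norm, so the formula holds on the infinite lattice.

We next evaluate $\tr Z_t^{2n}$ with the help of eq.~\eqref{trace}. The relation $J_zg=\xi_z/(1-\xi_z^2)$ gives
\be
\vartheta\equiv f_{\hat z}=\frac{\varrho_z}\varrho=\frac{2\,{\rm Re}\,\xi_z}{1+|\xi_z|^2},\qquad
\lambda\equiv2\pi|J_z|\varrho\,(1-\vartheta^2)=\frac{2\,|\im\xi_z|}{1+|\xi_z|^2}.
\ee
Expanding $(Y_t-\hat zY_t\hat z)^{2n}$, we find that the products of the functions $f_X$ add up to
\be
\tr\begin{pmatrix}1&\vartheta\\-\vartheta&-1\end{pmatrix}^{2n}=2(1-\vartheta^2)^n .
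\ee
Further, $i\J=|v\rangle\langle\emptyset|-|\emptyset\rangle\langle v|$ with $|v\rangle=h|\emptyset\rangle-J_z|z\rangle$. The Gram determinant of $|\emptyset\rangle$ and $|v\rangle$ with respect to $\hat\varrho$ is $J_z^2(\varrho^2-\varrho_z^2)$. So the nonzero eigenvalues of $\J\hat\varrho$ are $\pm J_z\varrho\sqrt{1-\vartheta^2}$. Altogether,
\be\label{moments}
\lim_{t\to\infty}\frac{\tr Z_t^{2n}}t=\frac4\pi\int\lambda^{2n}dE,\qquad\text{while}\qquad
\ln|m|=-\sum_{n\ge1}\frac{\tr Z_t^{2n}}{8n}.
\ee
All terms of the series have the same sign. Fatou's lemma gives eq.~\eqref{Gamma} with $\Gamma=-\frac1{2\pi}\int\ln(1-\lambda^2)\,dE$, which equals the expression stated there.

Finally, put $k=J_x\hat x+J_y\hat y$. Then $\eta J_z\gamma(t)=h-U_tkU_t^\dagger$, and at all times
\be
\|Z_t\|=\|(1-P)\gamma(t)P\|\le\Big(\sqrt{J_x^2+J_y^2}+|J_x|+|J_y|\Big)\Big/|J_z| .
\ee
Under the condition \eqref{strong} this bound is less than one. Since $\tr Z_t^{2n}\le\|Z_t\|^{2n-2}\,\tr Z_t^2$, the limit can then be taken term by term in eq.~\eqref{moments}, and the rate is exactly $\Gamma$.

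Two special cases are worth recording.
\begin{itemize}
\item At the isotropic point with unit couplings, $\lambda^2=(8-E^2)/9$ for $E^2\le8$, and
\be
\Gamma=\frac{4\sqrt2-2\arccos(1/3)}\pi .
\ee
\item For $J_x=J_y=J$ and $|J_z|\gg|J|$, put $\delta=|E|-|J_z|$. To leading order, eq.~\eqref{param} in the upper band reduces to $\delta=2\sqrt{s^2+J^2}-s$. Hence $\lambda\simeq\frac23\sqrt{3J^2-\delta^2}/|J_z|$ in each of the two bands, and
\be
\Gamma\simeq\frac{16\sqrt3}{9\pi}\,\frac{|J|^3}{J_z^2}.
\ee
\end{itemize}
The lifetime of the magnetization on the infinite Bethe lattice thus grows as a power of the anisotropy. For finite honeycomb clusters, an approximately exponential growth was reported in ref.~\cite{Rademaker}.

\section{Summary and outlook}

Once strings are allowed to intersect themselves, their Heisenberg equations take the form \eqref{Lax} on every lattice, and eqs.~\eqref{solution}--\eqref{param} solve them for arbitrary couplings. On the Bethe lattice this leads to the closed formula \eqref{bond}, which contains the result of ref.~\cite{GL} as a special case. It also leads to the relaxation \eqref{relax} of all local observables to a GGE, and to the exponential decay \eqref{Gamma} of the magnetization.

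Two limitations remain. On the honeycomb lattice the operator solution is exact, but the expectation value is a series over walks, such as eq.~\eqref{honey}. We have not summed this series, and our relaxation results do not cover that lattice. Also, outside the range \eqref{strong}, and in particular at the isotropic point, we have proved only that the magnetization decays at a rate of at least $\Gamma$. Equality would require control of the eigenvalues of $Z_t$ closest to $\pm1$.

\appendix

\section{Spectral estimates}

\subsection{Boundary values of the resolvent}

Off the real axis $g\ne0$, so $\xi_\alpha=G(\alpha)/g$ is analytic there. The product formula for $G$ and the relations \eqref{self} extend by analytic continuation. The second relation gives $J_\alpha(\xi_\alpha-\xi'_\alpha)=-\nu_\alpha(1/g-1/g')$, and the first then gives
\be\label{Did}
(1-\nu_x-\nu_y-\nu_z)\Big(\frac1g-\frac1{g'}\Big)=\zeta-\zeta' .
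\ee
The imaginary parts of $1/g$ and $\zeta$ have the same sign. Taking $\zeta'=\zeta^*$, we conclude that
\be\label{l2}
\sum_\alpha\frac{|\xi_\alpha|^2}{1+|\xi_\alpha|^2}<1 .
\ee
If $|g|$ tended to infinity along some sequence, eq.~\eqref{self} would force $|\xi_\alpha|\to1$ for all $\alpha$, and the sum would tend to $3/2$. So $g$ is bounded. The spectral measure is therefore absolutely continuous with a bounded density $\varrho$, and $|\varrho_w|\le\varrho$ by the Cauchy--Schwarz inequality.

The functions $g$ and $\xi_\alpha$ are algebraic. Outside a finite set $\cal E$ of real energies they have continuous, finite and nonzero boundary values. These satisfy eq.~\eqref{l2} with $\le$ in place of $<$, all three terms being positive. Any two terms thus sum to less than one, which means that
\be\label{pair}
|\xi_\alpha\xi_\beta|<1\qquad(\alpha\ne\beta,\quad E\notin{\cal E}).
\ee
Hence $\max_{|w|=n}|\varrho_w(E)|\to0$ for $E\notin\cal E$. Dominated convergence completes the proof of (A).

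\subsection{Dephasing}

Consider the Hilbert space of homogeneous matrices with squared norm $\sum_w|X(w)|^2$. Left and right multiplication by $h$ are commuting self-adjoint operators on it. Denote their spectral variables by $E$ and $E'$. Let ${\cal H}_0$ be the closed subspace of functions of $h$. By eq.~\eqref{fX}, the projection of $X$ onto ${\cal H}_0$ is $f_X(h)$.

We show that {\it on the orthogonal complement of ${\cal H}_0$ the joint spectral measure is absolutely continuous with respect to $dE\,dE'$.} The analogous property of the isotropic Laplacian on a free group is known \cite{Dykema}.

The matrix element $\mu_{wu}(dE,dE')$ of the joint spectral measure between $\hat w$ and $\hat u$ has the double Stieltjes transform
\be
F_{wu}(\zeta,\zeta')=(G\hat uG')(w)=\sum_vG(v)\,G'(w^{-1}vu).
\ee
Apart from finitely many terms, write $v=v_1\,c\,v_2$ with $|v_1|=|w|+1$ and $|v_2|=|u|+1$. Cancellations in $w^{-1}vu$ do not reach the middle word $c$. Therefore
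\be\label{Fwu}
F_{wu}=gg'\Big(\Pi_{wu}+\sum_{\alpha\beta}{\sf l}_w^\alpha\,\Omega_{\alpha\beta}\,{\sf r}_u^\beta\Big),
\ee
where $\Pi_{wu}$, ${\sf l}^\alpha_w$ and ${\sf r}^\beta_u$ are polynomials in $\xi$ and $\xi'$. Here $\Omega_{\alpha\beta}$ is the sum of $\xi_c\xi'_c$ over all $c$ for which the sequence $\alpha c\beta$ is a word. With ${\sf A}_{\alpha\beta}=1-\delta_{\alpha\beta}$ and $q={\rm diag}(q_x,q_y,q_z)$, we have $\Omega=(1-{\sf A}q)^{-1}{\sf A}$, or
\be\label{Omega}
\Omega_{\alpha\beta}=\frac D{(1+q_\alpha)(1+q_\beta)}-\frac{\delta_{\alpha\beta}}{1+q_\alpha},\qquad
\det(1-{\sf A}q)=\frac1D\prod_\alpha(1+q_\alpha).
\ee
These identities hold at large $\zeta,\zeta'$ and extend by analytic continuation.

\paragraph{Away from the diagonal.}
Take $E\ne E'$, both outside $\cal E$, and boundary values from either side. The determinant in eq.~\eqref{Omega} does not vanish. If no $q_\alpha$ equals $-1$, this follows from eq.~\eqref{Did}. If, say, $q_z=-1$, the determinant equals $(1+q_x)(1+q_y)$, and $|q_x|,|q_y|<1$ by eq.~\eqref{pair}.

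So $F_{wu}$ has continuous boundary values near $(E,E')$. By Stieltjes inversion, $\mu_{wu}$ has a density there. The lines $E\in\cal E$ and $E'\in\cal E$ carry no weight, since both marginals of $\mu_{ww}$ have the density $\varrho$.

\paragraph{On the diagonal.}
For a continuous function $\varphi$ of compact support, consider
\be
\frac\epsilon\pi\int\frac{\varphi(x)\,dx}{(x+i\epsilon-E)(x-i\epsilon-E')}.
\ee
This expression is bounded by $\sup|\varphi|$. As $\epsilon\to0$, it tends to $\varphi(E)$ if $E=E'$ and to zero otherwise. The diagonal part of $\mu_{wu}$ therefore has the density
$\varrho_{w,u}(E)=\lim_{\epsilon\to0}(\epsilon/\pi)F_{wu}(E+i\epsilon,E-i\epsilon)$.

Only the term with $D=\im(1/g)/\epsilon$ survives in eq.~\eqref{Fwu}, and the convergence is locally uniform outside $\cal E$. By eq.~\eqref{Omega}, this term is a function of $w$ times a function of $u$. Also $\varrho_{w,\emptyset}=\varrho_w$ and $\varrho_{\emptyset,u}=\varrho_u$. It follows that $\varrho_{w,u}=\varrho_w\varrho_u/\varrho$ where $\varrho>0$, and $\varrho_{w,u}=0$ elsewhere.

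Since $f_{\hat u}=\varrho_u/\varrho$, the integral $\int\varrho_{w,u}\,dE$ is the matrix element of the projection onto ${\cal H}_0$. So the spectral subspace of the diagonal is exactly ${\cal H}_0$, and the claim is proved.

\paragraph{Proof of (B).}
For homogeneous $X$ we now have
\be\label{twotime}
(e^{ih\tau}Xe^{-ih\tau'})(w)=\int f_X\varrho_w\,e^{iE(\tau-\tau')}dE+\iint k(E,E')\,e^{iE\tau-iE'\tau'}dE\,dE',
\ee
with an integrable kernel $k$. For $\Sigma X_1$ the same formula holds with $X\to X_1$ and $\tau\to-\tau$, up to an overall sign, because $\Sigma h=-h\Sigma$. Setting $\tau=\tau'=2t$ and using the Riemann--Lebesgue lemma proves (B). In particular, $|f_X|\le\|X\|$.

\subsection{Traces}

We first strengthen (B). For periodic $X$,
\be\label{strongB}
\int_0^\infty d\tau\,\Big|\Big(e^{ih\tau}\big(X-f_X(h)\big)e^{-ih\tau'}\Big)_{ab}\Big|^2\to0\qquad\text{as }\tau'\to\infty .
\ee
By Plancherel's identity, the contribution of a kernel $k$ in eq.~\eqref{twotime} is at most $2\pi\int dE\,|\int k\,e^{-iE'\tau'}dE'|^2$. The inner integral tends to zero for almost every $E$. By the Cauchy--Schwarz inequality for spectral measures, its squared modulus is at most $\varrho(E)$ times an integrable marginal density. Dominated convergence applies, since $\varrho$ is bounded. The only other contribution comes from the first term of eq.~\eqref{twotime} for $\Sigma X_1$. It is a square integrable function of $\tau+\tau'$, so it also vanishes in the limit.

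Let $a,b$ run over the finite set of vertices on which $\J$ is supported. Let ${\cal K}_X$ be the integral operator on $[0,2t]$ with the matrix kernel $(e^{ih\tau}Xe^{-ih\tau'})_{ab}$. By eq.~\eqref{Y},
\be
\tr(X_1Y_t\cdots X_nY_t)=\tr({\cal K}_{X_1}\J\cdots{\cal K}_{X_n}\J).
\ee
Since $\varrho$ is bounded, Plancherel's identity gives $\|{\cal K}_X\|\le C\|X\|$ and $\|{\cal K}_{f_X(h)}\|_\HS^2=O(t)$. By eq.~\eqref{strongB}, $\|{\cal K}_X-{\cal K}_{f_X(h)}\|_\HS^2=o(t)$. For $n\ge2$ we may thus replace each $X_i$ by $f_{X_i}(h)$ at a cost $o(t)$.

The operator ${\cal K}_{f_X(h)}$ is a convolution restricted to $[0,2t]$. Its symbol $2\pi f_X\hat\varrho$ is bounded and has compact support. What remains is the usual Szeg\H{o} argument. For a convolution with a square integrable kernel $F(\tau)$, the block connecting $[0,2t]$ with its complement has squared Hilbert--Schmidt norm $\int\min(|\tau|,2t)\,|F(\tau)|^2d\tau=o(t)$. The restrictions between consecutive factors can therefore be removed one by one, each at a cost $o(t)$. The resulting trace is $2t\int\frac{dE}{2\pi}$ of the trace of the product of the symbols, which is eq.~\eqref{trace}.

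\end{document}
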